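\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand\S{{\mathcal S}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\cost{cost}

\begin{document}

\title{Sorting by rotations and an exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rotation $(1,2,\dots,n)$ and the transposition $(1,2)$ generate the symmetric group. We determine the diameters of the two resulting Cayley graphs. If the rotation may be used in both directions, the diameter is $n(n-1)/2$ for all $n\ge4$, as was conjectured. If it may be used in one direction only, the diameter is $(3n^2-8n+9)/4$ for odd $n\ge5$ and $(3n^2-8n+12)/4$ for even $n\ge6$. This answers a question of Glushkov from 1968. Both proofs describe a sorting procedure by a growing arc on a circle with $n-1$ points, and follow its cost along an orbit of the rotations of that circle.
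\end{abstract}

\tableofcontents

\section{Introduction}

The problem of finding the diameter of the symmetric group $\S_n$ with respect to a full cycle and an adjacent transposition goes back to Glushkov~\cite{Gl}; see~\cite{RL} for its history. In its original form the Cayley graph is directed, so that the inverse of the cycle is not available. Zubov~\cite{Z98} proved that this diameter is asymptotic to $3n^2/4$. An exact formula was conjectured by Chervov et al.~\cite{Growth} on the basis of computations.

For the undirected graph, the diameter has been conjectured to be $\binom n2$; see~\cite[A186783]{OEIS}. Chervov et al.~\cite{RL} checked this for $4\le n\le15$, and proved that the diameter lies between $\binom n2-n/2-1$ and $\binom n2+3n$. Antiufeev~\cite{An} raised the lower bound to $\binom n2$. If rotations are free of charge, the corresponding maximum is $\lfloor (n-1)^2/4\rfloor$, by work of Zubov~\cite{Z16} and of Adin, Alon and Roichman~\cite{AAR}.

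An {\em arc permutation} is a permutation all of whose prefixes are intervals of a circle. Elizalde and Roichman~\cite{ER} enumerated type $B$ analogues of these permutations by splitting them into orbits under the rotations of the circle. Along such an orbit the flag-major index takes consecutive values, so it can be summed one orbit at a time. They also described signed arc permutations by the clockwise or counterclockwise orientation of triples of letters.

\medskip

In this paper we prove both conjectures, by arguments that also involve arcs, rotation orbits and oriented triples. The undirected diameter is found in Theorem~\ref{thm:undirected}, where we also give a short new proof of the lower bound. The directed diameter is found in Theorem~\ref{thm:directed}, together with permutations that attain it. As a by-product, shortest paths in the directed graph can be computed in polynomial time (Corollary~\ref{cor:algorithm}).

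The starting point, explained in Section~\ref{sec:plans}, is to place the $n$ letters on a circle with $n-1$ points. A rotation then moves exactly one letter, and the points visited during a sorting form a growing arc. There are $n-1$ ways to place the sorted permutation on this circle, and they form one orbit. In the undirected case we sum the cost over the orbit and bound it in terms of oriented triples. In the directed case the number of rotations takes every residue once along the orbit, much as the flag-major index does in~\cite{ER}.

Several other ingredients are known. Jerrum~\cite{Je} counted cyclically adjacent exchanges by lifting to periodic permutations of $\bbz$. Carrying objects along the cycles of a permutation, with detours to reach further cycles, is standard in elevator and robot arm problems~\cite[Section 5.4.8]{Kn}, \cite{AK}. Optimizing over the rotations of the goal is a familiar device in circular sorting; compare~\cite{AAR,RL}. Proposition~\ref{prop:bounded} is a variant of a length bound for the bounded affine permutations of Knutson, Lam and Speyer~\cite{KLS}.

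\section{Sorting sequences: preliminaries and notation}

Throughout the paper $n\ge4$, and
$$m:=n-1,\qquad h:=\lfloor m/2\rfloor,\qquad Q:=\lfloor m^2/4\rfloor .$$
We let $\chi(P)$ be $1$ if the statement $P$ holds and $0$ otherwise. The entries of $\pi=[\pi(1),\dots,\pi(n)]\in\S_n$ are called {\em letters}, and $\inv(\pi)$ is the number of inversions. There are three {\em moves}:
\begin{align*}
L&:\ \pi\mapsto[\pi(2),\dots,\pi(n),\pi(1)],\\
R&:\ \pi\mapsto[\pi(n),\pi(1),\dots,\pi(n-1)],\\
X&:\ \pi\mapsto[\pi(2),\pi(1),\pi(3),\dots,\pi(n)].
\end{align*}
We call $L$ and $R$ {\em rotations} and $X$ an {\em exchange}. A {\em sorting sequence} for $\pi$ is a sequence of moves that takes $\pi$ to the identity. Let $d(\pi)$ be the least length of such a sequence, and $d^+(\pi)$ the least length of one that does not use $R$. Cayley graphs are vertex transitive, so the undirected and directed diameters are $\max_\pi d(\pi)$ and $\max_\pi d^+(\pi)$.

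Comparing signs gives the following.

\begin{claim}\label{claim:parity}
If $n$ is even, the length of a sorting sequence for $\pi$ has the parity of $\inv(\pi)$. If $n$ is odd, its number of exchanges has the parity of $\inv(\pi)$.
\end{claim}

A triple of letters $a<b<c$ is {\em concordant} in $\pi$ if it appears in one of the orders $abc$, $bca$, $cab$, and {\em discordant} otherwise. Let $T=T(\pi)$ be the number of concordant triples. The permutations with $T=0$ are the rotations of
$$\omega:=[2,1,n,n-1,\dots,3].$$
Note that $\inv(\omega)=1+\binom{n-2}2\equiv\binom n2\pmod 2$.

\begin{claim}\label{claim:triples}
\begin{enumerate}
\item If $T>0$, then $T\ge n-2$.
\item If all triples in a set of $t$ letters are discordant, then every sorting sequence exchanges at least $\lfloor (t-1)^2/4\rfloor$ different pairs of these letters.
\end{enumerate}
\end{claim}

\begin{proof}
In a word with four letters, switching two adjacent letters changes the orientation of exactly two triples. Hence any four letters contain an even number of concordant triples. Adding each of the other $n-3$ letters to one concordant triple proves the first part.

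A move changes the orientation of a triple only if it exchanges two of its letters. So the pairs in the given set that are never exchanged form a triangle-free graph. By Mantel's theorem there are at most $\lfloor t^2/4\rfloor$ of them, and the second part follows. (The use of triples for lower bounds appears in~\cite{RL}.)
\end{proof}

An {\em affine permutation} is a bijection $f$ of $\bbz$ with $f(i+n)=f(i)+n$ and $\sum_{i=1}^n(f(i)-i)=0$. Affine permutations form a Coxeter group, whose $i$th generator switches $i+tn$ and $i+1+tn$ for all $t$. The length function is
$$\ell(f)=\#\{(i,i'):\ 1\le i\le n,\ i<i',\ f(i)>f(i')\}.$$
We use two standard facts~\cite[Sections 1.4 and 8.3]{BB}.
\begin{itemize}
\item[(A1)] A word in the generators with product $f$ has a subword of length exactly $\ell(f)$ with product $f$.
\item[(A2)] If $i<i'$, $i\not\equiv i'\pmod n$ and $f(i)<f(i')$, then switching the values of $f$ at $i+tn$ and $i'+tn$ for all $t$ increases the length.
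\end{itemize}

\section{Plans}\label{sec:plans}

\subsection{Definition and basic properties}

Fix $\pi\in\S_n$. Form an infinite {\em row} by placing a copy of the letter $\pi(i)$ at each position $i+tn$, for $t\in\bbz$, and introduce a {\em pointer} $p$, initially $0$. Let $L$ increase $p$ by one, let $R$ decrease it by one, and let $X$ switch the contents of positions $p+1+tn$ and $p+2+tn$ for all $t$. At every moment, the current permutation occupies positions $p+1,\dots,p+n$.

Set $\kappa(1):=0$ and $\kappa(i):=i-2$ for $2\le i\le n$. When the pointer has value $p$, we say that position $p+i+tn$, where $1\le i\le n$, lies in the {\em cell} $p+\kappa(i)+tm$. One checks directly that the moves act on cells as follows:
\begin{itemize}
\item $L$ carries the second letter of cell $p$ to cell $p+1$;
\item $R$ carries the first letter of cell $p$ to cell $p-1$;
\item $X$ switches the two letters of cell $p$.
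\end{itemize}
All copies of a letter move together, and no other letter changes its cell.

We usually reduce cells modulo $m$, and picture $\bbz_m$ as a circle labeled clockwise. The pointer is then in a cell with two letters, and every other cell has one letter. With the help of an exchange, the pointer can carry either of its two letters to either neighboring cell. The letter $a$ {\em starts} in the cell
$$s(a):=\kappa(\pi^{-1}(a))\in\{0,\dots,m-1\}.$$
The current permutation is the identity if and only if each letter $a$ is in cell $p+\kappa(a)$ and $1$ precedes $2$ in their common cell.

\begin{definition}
A {\em plan} for $\pi$, with {\em end} $j\in\bbz_m$, is a function $\delta:\{1,\dots,n\}\to\bbz$ such that
$$s(a)+\delta(a)\equiv j+\kappa(a)\pmod m\qquad\mbox{for all }a.$$
The cell $j+\kappa(a)\in\bbz_m$ is the {\em target} of $a$. A sorting sequence {\em follows} $\delta$ if the net number of cells by which it moves each letter $a$ clockwise is $\delta(a)$.
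\end{definition}

Write $D(\delta):=\sum_a\delta(a)$ and $\|\delta\|:=\sum_a|\delta(a)|$. Since $\sum_a s(a)=\sum_a\kappa(a)$ and $n\equiv1\pmod m$, we have
\begin{equation}\label{eq:residue}
D(\delta)\equiv j\pmod m.
\end{equation}
Every sorting sequence follows a unique plan $\delta$, and finishes with $p=D(\delta)$. The copy of $a=\pi(i)$ that starts at position $i\in\{1,\dots,n\}$ therefore finishes at position
\begin{equation}\label{eq:f}
f_\delta(i):=D(\delta)+a+t_an,\qquad\mbox{where}\quad t_a:=\frac{s(a)+\delta(a)-\kappa(a)-D(\delta)}{m}.
\end{equation}
We use~\eqref{eq:f} to define $f_\delta$ for every plan. As $\sum_a t_a=-D(\delta)$, it extends to an affine permutation. Put $\ell(\delta):=\ell(f_\delta)$.

\begin{claim}\label{claim:f}
Let $\delta$ be a plan, and write $D(\delta)=km+j$ with $0\le j<m$.
\begin{enumerate}
\item For $1\le i\le n$ and $a=\pi(i)$,
$$f_\delta(i)-i=\delta(a)-k+\left\lfloor\frac{s(a)+\delta(a)-j}{m}\right\rfloor-\chi(a=1)+\chi(i=1).$$
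\item Adding $1$ to all values of $\delta$ does not change $f_\delta$.
\item Subtracting $m$ from one value $\delta(a)$ adds $1-n\chi(\pi(i)=a)$ to $f_\delta(i)$.
\end{enumerate}
\end{claim}

\begin{proof}
Since $0\le\kappa(a)<m$, we have $t_a=\lfloor (s(a)+\delta(a)-j)/m\rfloor-k$. Equation~\eqref{eq:f} also gives $f_\delta(i)=a-\kappa(a)+s(a)+\delta(a)+t_a$. Substituting $a-\kappa(a)=2-\chi(a=1)$ and $s(a)=i-2+\chi(i=1)$ proves the first part. The other two parts are immediate from~\eqref{eq:f}.
\end{proof}

Let $I$ be a set of $m$ consecutive integers. For each $j\in\bbz_m$ there is exactly one plan $\delta_j$ with end $j$ and values in $I$. We call $\delta_0,\dots,\delta_{m-1}$ the {\em orbit} of plans with values in $I$. Passing from $\delta_j$ to $\delta_{j+1}$ rotates all targets by one step. Along the orbit, $\delta_j(a)$ takes each value in $I$ exactly once.

\subsection{The number of exchanges}

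For letters $a\ne b$, let $\alpha_{ab}\in\{0,\dots,m\}$ be the distance in cells from a copy of $a$ in the initial row to the nearest copy of $b$ on its right. Let $\beta_{ab}$ be the same distance in a sorted row, and set
$$z_{ab}:=\beta_{ab}-\alpha_{ab}.$$
Since $\alpha_{ab}+\alpha_{ba}=\beta_{ab}+\beta_{ba}=m$, we have $z_{ba}=-z_{ab}$.

Under a plan $\delta$, the signed distance between these two copies changes from $\alpha_{ab}$ to $\beta_{ab}+mx_{ab}$, where
\begin{equation}\label{eq:x}
x_{ab}:=\frac{\delta(b)-\delta(a)-z_{ab}}{m}\in\bbz.
\end{equation}
So exactly $|x_{ab}|$ copies of $b$ finish on the other side of a given copy of $a$, and
\begin{equation}\label{eq:length}
\ell(\delta)=\sum_{a<b}|x_{ab}|.
\end{equation}

\begin{proposition}\label{prop:exchanges}
A sorting sequence that follows $\delta$ exchanges $a$ and $b$ at least $|x_{ab}|$ times. By deleting some of its exchanges, one obtains a sorting sequence that follows $\delta$ and has exactly $\ell(\delta)$ exchanges.
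\end{proposition}

\begin{proof}
The first assertion holds because only exchanges alter the order of copies in the row. Each exchange acts on the row as a Coxeter generator, and this generator depends only on the pointer. The product of these generators is $f_\delta$. Deleting exchanges does not affect the pointer, so by (A1) we can retain exactly $\ell(\delta)$ of them and reach the same final row and pointer.
\end{proof}

\subsection{The number of rotations}

An {\em arc} is a nonempty set of consecutive cells of $\bbz_m$, and it is {\em proper} if it differs from $\bbz_m$. Fix a plan $\delta$ with end $j$. The {\em track} of $a$ is the walk of $|\delta(a)|$ steps from $s(a)$ to the target of $a$, clockwise if $\delta(a)>0$ and counterclockwise if $\delta(a)<0$.

A set of cells is {\em closed} if it contains the track of every letter that starts in it. The {\em closure} of a set is the smallest closed set containing it. The closure of an arc is an arc.

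\begin{claim}\label{claim:closed}
If $A$ is closed and $0\in A$, then $j\in A$, and a letter starts in $A$ if and only if its target is in $A$.
\end{claim}

\begin{proof}
Exactly $|A|+1$ letters start in $A$, and all of them have their targets in $A$. The total number of letters with target in $A$ is $|A|+\chi(j\in A)$.
\end{proof}

\begin{definition}
The {\em chain} of $\delta$ is the sequence of arcs $A_0\subset A_1\subset\dots\subset A_K$ defined as follows. The arc $A_0$ is the closure of $\{0\}$. If some letter $a$ with $\delta(a)\ne0$ starts outside $A_i$, then $A_{i+1}$ is the closure of $A_i$ together with the next cell clockwise. Otherwise the chain stops, and $K=K(\delta):=i$. The {\em cost} of $\delta$ is
$$\cost(\delta):=\|\delta\|+\ell(\delta)+2K(\delta).$$
A plan is {\em admissible} if $\delta\ge0$ and $K(\delta)=0$.
\end{definition}

\begin{example}
For $\pi=[2,1,4,3]$, the letters $2$ and $1$ start in cell $0$, the letter $4$ in cell $1$, and the letter $3$ in cell $2$. The plan $(\delta(1),\dots,\delta(4))=(1,1,0,-1)$ has end $1$, $\ell=3$ and $K=0$. It is followed by the sequence $X,L,X,R,X,L$. The plan $(0,0,-1,1)$ has end $0$, $A_0=\{0\}$ and $K=1$.
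\end{example}

\begin{proposition}\label{prop:cost}
Every plan $\delta$ is followed by a sorting sequence with $\|\delta\|+2K(\delta)$ rotations and $\ell(\delta)$ exchanges. In particular, $d(\pi)\le\cost(\delta)$. Moreover, $\delta$ is followed by a sorting sequence without $R$ if and only if it is admissible, and
$$d^+(\pi)=\min\{D(\delta)+\ell(\delta):\ \delta\mbox{ admissible}\}.$$
\end{proposition}

\begin{proof}
Draw a directed edge from the starting cell of each letter to its target. All outdegrees are $1$ except at $0$, and all indegrees are $1$ except at $j$; the two exceptions equal $2$. By Euler's theorem, the component of $0$ is a trail from $0$ to $j$. The other components are cycles, possibly loops.

We build a tour of the pointer, each step of which carries a specified letter to a neighboring cell. At first, the tour carries the letters of the trail along their tracks, one after another. We then make two kinds of insertions.

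Suppose that the tour visits a cell $x$ of a cycle that has not yet been treated. At that moment, insert the steps that carry the letters of the cycle along their tracks, beginning and ending at $x$. No other step moves these letters, and the new steps move no other letter, so the tour remains valid. Repeat this as long as possible. The set of visited cells is then closed, and it lies in every closed set containing $0$. Hence it equals $A_0$.

Suppose now that the visited set is $A_i$ with $i<K$. At a moment when the pointer is in the last cell of $A_i$, insert two steps that carry one of its letters to the next cell clockwise and back. This letter does not belong to an untreated cycle. Treating cycles as before, we enlarge the visited set to $A_{i+1}$.

When $A_K$ is reached, all letters with $\delta(a)\ne0$ have been treated, and the tour has $\|\delta\|+2K$ steps. Each step is a rotation, preceded by an exchange if necessary. One more exchange may be needed at the end. Proposition~\ref{prop:exchanges} now reduces the number of exchanges to $\ell(\delta)$. If $\delta$ is admissible, all steps are clockwise and $R$ is not used.

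Conversely, consider a sorting sequence without $R$ that follows $\delta$. Then $\delta\ge0$, there are $D(\delta)$ rotations, and letters move only along their tracks. If the pointer left $A_0$, then on the first occasion it would carry a letter that started in $A_0$ out of this closed set, which is impossible. So letters that start outside $A_0$ never move, and $K=0$. By Proposition~\ref{prop:exchanges} and~\eqref{eq:length}, there are at least $\ell(\delta)$ exchanges.
\end{proof}

\begin{remark}
Listing the cells in the order of their first visit gives an initial segment of an arc permutation of $\bbz_m$. The chain records the stages at which we pay two extra rotations to make the arc grow.
\end{remark}

\section{The undirected diameter}

Let $g:=\lfloor (m-1)/2\rfloor$. In this section $\delta_0,\dots,\delta_{m-1}$ is the orbit of plans with values in $I=\{-g,\dots,h\}$. We sum the three terms of the cost over this orbit. The first sum is
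\begin{equation}\label{eq:sumnorm}
\sum_j\|\delta_j\|=n\sum_{y\in I}|y|=nQ.
\end{equation}

\subsection{The sum of the lengths}

\begin{proposition}\label{prop:sumlength}
For every $\pi\in\S_n$,
$$\sum_j\ell(\delta_j)=\sum_{a<b}|z_{ab}|\le\frac{m^3+m+2}{4}-\frac mn\,T.$$
\end{proposition}

\begin{proof}
Fix two letters, named so that $z:=z_{ab}\ge0$, and note that $z\le m$. As $\delta_j(a)$ runs through $I$, we have $\delta_j(b)=\delta_j(a)+z$ for $m-z$ values of $j$, and $\delta_j(b)=\delta_j(a)+z-m$ for the other $z$ values. The equality now follows from~\eqref{eq:x} and~\eqref{eq:length}. For the inequality, write
\begin{equation}\label{eq:split}
m\sum_{a<b}|z_{ab}|=\sum_{a<b}z_{ab}^2+\sum_{a<b}|z_{ab}|\,(m-|z_{ab}|).
\end{equation}

To bound the first sum on the right, we use the identity
$$n\sum_{a<b}z_{ab}^2=\sum_{a<b<c}(z_{ab}+z_{bc}+z_{ca})^2+\sum_a\Big(\sum_{b\ne a}z_{ab}\Big)^2.$$
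It holds for every antisymmetric matrix, because the mixed products cancel. The sum $\alpha_{ab}+\alpha_{bc}+\alpha_{ca}$ equals $m$ if $a,b,c$ appear in this cyclic order in $\pi$, and $2m$ otherwise. The same is true for $\beta$ and the identity permutation. So $z_{ab}+z_{bc}+z_{ca}$ is $0$ for a concordant triple and $\pm m$ for a discordant one.

Next, if $a=\pi(i)$, then $\sum_{b\ne a}\alpha_{ab}=\binom m2+\rho(i)$, where $\rho(1)=0$ and $\rho(i)=n+1-i$ for $i\ge2$. Hence $\sum_{b\ne a}z_{ab}=\rho(a)-\rho(\pi^{-1}(a))$. Since $\rho$ is a bijection onto $\{0,\dots,m\}$, the rearrangement inequality bounds the sum of the squares of these numbers by $\sum_{t=0}^m(m-2t)^2=mn(m+2)/3$. Therefore
\begin{equation}\label{eq:first}
\sum_{a<b}z_{ab}^2\le\frac{m^2}{n}\left(\binom n3-T\right)+\frac{m(m+2)}3.
\end{equation}

For the second sum, call a partition $\{S,S'\}$ of $\bbz_m$ into two arcs a {\em cut}. Two cells at clockwise distance $y$, where $0\le y\le m$, are separated by exactly $y(m-y)$ cuts. Place each letter $a$ in the cell $e_a:=\kappa(a)-s(a)\in\bbz_m$. Since $z_{ab}\equiv e_b-e_a\pmod m$, the second sum counts the pairs of letters separated by a cut, summed over all cuts.

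Let $|S|+u(S)$ be the number of letters placed in $S$. The function $u$ is additive and integer valued, and $u(S)+u(S')=1$. Thus $u(S)u(S')\le0$, which is the usual proof of the hypermetric inequality~\cite{DL}. With $G:=\sum_{y=0}^{m-1}y(m-y)=(m^3-m)/6$, we obtain
\begin{equation}\label{eq:second}
\sum_{a<b}|z_{ab}|\,(m-|z_{ab}|)\le\sum_{\{S,S'\}}\big(|S||S'|+u(S)|S'|+|S|u(S')\big)=\frac{mG}2+u(\bbz_m)\,G=\frac{(m+2)G}{2}.
\end{equation}
Substituting~\eqref{eq:first} and~\eqref{eq:second} in~\eqref{eq:split} gives
$$\sum_{a<b}|z_{ab}|\le\frac{m^2(m-1)}6+\frac{m+2}3+\frac{(m+2)(m^2-1)}{12}-\frac mn\,T,$$
which is the stated bound.
\end{proof}

\subsection{Counting closed arcs}

\begin{proposition}\label{prop:sumK}
For every $\pi\in\S_n$,
$$\sum_jK(\delta_j)\le m+\binom g2+\frac T4.$$
If $g\ge2$ and $\{\pi(1),\pi(2)\}\ne\{1,2\}$, then the right-hand side may be decreased by $1$.
\end{proposition}

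\begin{proof}
Call $(j,i)$ an {\em inner step} if $0\le i\le K(\delta_j)-2$. The sum is at most $m$ plus the number of inner steps.

Given an inner step, let $A=A_i$ and $A_{i+1}$ be the corresponding arcs in the chain of $\delta_j$, and let $W$ be the complement of $A_{i+1}$. Some letter $a$ with $0<|\delta_j(a)|<m$ starts in $W$. By Claim~\ref{claim:closed} its target is another cell of $W$, so $|W|\ge2$. Write $A_{i+1}=U\cup A\cup V$, where $U,A,V,W$ are consecutive in clockwise order. Here $V\ne\emptyset$, while $U$ may be empty. We count the two possibilities separately.

\medskip

Suppose that $U\ne\emptyset$. Then $A\cup V$ is not closed, although $A$ and $A_{i+1}$ are. So some letter that starts in $V$ has a track running counterclockwise through all of $A$ into $U$. Since $\delta_j\ge-g$, it follows that $|A|\le g-1$.

By Claim~\ref{claim:closed}, $A=j+\{\kappa(a):s(a)\in A\}$. No proper arc is invariant under a nontrivial rotation, so $A$ determines $j$, and hence also $i$. There are $1+2+\dots+(g-1)=\binom g2$ arcs that contain $0$ and have at most $g-1$ cells. This bounds the number of inner steps with $U\ne\emptyset$. If $g\ge2$, one of these arcs is $\{0\}$, and by Claim~\ref{claim:closed} it can be closed only if $\{\pi(1),\pi(2)\}=\{1,2\}$.

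\medskip

Suppose that $U=\emptyset$. Applying Claim~\ref{claim:closed} to $A$ and $A\cup V$, we see that the letters starting in $A$, $V$ and $W$ have their targets in $A$, $V$ and $W$, respectively. So a triple with one letter starting in each of these arcs is concordant. Assign to the step all triples $\{a,b,c\}$ such that $a\in\{\pi(1),\pi(2)\}$, the letter $b$ starts in the first cell of $V$, and $c$ starts in $W$. There are $2|W|\ge4$ of them. It remains to show that no triple is assigned to two steps.

Let $(j,i)$ and $(j',i')$ be steps that share a triple, with arcs $A,V,W$ and $A',V',W'$. The letters $a,b,c$ appear in this order in $\pi$, so they play the same roles in both steps. Hence $A$ and $A'$ have the same last cell $x=s(b)-1$, and we may assume that $A\subseteq A'$. The arc $V$ begins at $x+1$ and ends before $s(c)$, whereas $A'$ begins after $s(c)$ and ends at $x$. Thus $V\cap A'=\emptyset$.

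Choose letters $u$ and $v$ whose targets under $\delta_j$ are $x$ and $x+1$. Then $u$ starts in $A\subseteq A'$, and $v$ starts in $V$, outside $A'$. Under $\delta_{j'}$ their targets are again consecutive, the first inside $A'$ and the second outside it. So the target of $u$ is again $x$, and $j'=j$. Different proper arcs in one chain have different last cells, so $i'=i$.
\end{proof}

\subsection{The diameter}

\begin{theorem}\label{thm:undirected}
For every $n\ge4$,
$$\max_{\pi\in\S_n}d(\pi)=d(\omega)=\binom n2.$$
\end{theorem}

\begin{proof}
Put $C:=\binom n2$. We begin with the upper bound. Suppose that $d(\pi)>C$, and let $\Sigma:=\sum_j\cost(\delta_j)$. By Proposition~\ref{prop:cost}, each term of $\Sigma$ is at least $C+1$. On the other hand, Equation~\eqref{eq:sumnorm} and Propositions~\ref{prop:sumlength} and~\ref{prop:sumK} give
$$\Sigma\le nQ+\frac{m^3+m+2}4+2m+g(g-1)-\left(\frac mn-\frac12\right)T,$$
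that is,
\begin{equation}\label{eq:Sigma}
\Sigma-mC\le-\left(\frac mn-\frac12\right)T+\begin{cases}(3m+10)/4&\mbox{if $m$ is even,}\\ m+1&\mbox{if $m$ is odd.}\end{cases}
\end{equation}

Let $m$ be even. Then $\|\delta_j\|\equiv j\pmod2$ by~\eqref{eq:residue}, and $\ell(\delta_j)\equiv\inv(\pi)\pmod 2$ by Claim~\ref{claim:parity} and Proposition~\ref{prop:cost}. So half of the costs are even and half are odd, and $\Sigma-mC\ge3m/2$. This contradicts~\eqref{eq:Sigma}, since $m\ge4$.

Let $m\ge5$ be odd. We know that $\Sigma-mC\ge m$, and there are three cases.
\begin{itemize}
\item If $\{\pi(1),\pi(2)\}\ne\{1,2\}$, the last part of Proposition~\ref{prop:sumK} improves~\eqref{eq:Sigma} by $2$, which is a contradiction.
\item If $T>0$, then $T\ge4$ by Claim~\ref{claim:triples}. As $m/n-1/2\ge1/3$, the right-hand side of~\eqref{eq:Sigma} is less than $m$, again a contradiction.
\item Otherwise $\pi=\omega$. By Claim~\ref{claim:parity} every cost has the parity of $C$, so $\Sigma-mC\ge2m$, contradicting~\eqref{eq:Sigma}.
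\end{itemize}

Finally, let $m=3$. Every arc $A_i$ with $i<K$ misses at least two cells, so it equals $\{0\}$, which forces $j=0$. Thus $\sum_jK(\delta_j)\le1$ and $\Sigma\le8+8+2=mC$, a contradiction.

\medskip

We turn to the lower bound, which is due to Antiufeev~\cite{An}. Take any sorting sequence for $\omega$. By Claim~\ref{claim:triples} it has at least $Q$ exchanges. Represent the end of its plan by an integer $j$ with $|j|\le h$. A letter of $\omega$ that starts in cell $x$ has target $j-x$.

Let $\langle x\rangle$ be the distance from $x$ to $0$ on the circle $\bbz_m$, and let $\Phi$ be the sum of the distances from the letters to their targets. Initially $\Phi=|j|+\sum_{x\in\bbz_m}\langle j-2x\rangle$, and at the end $\Phi=0$. Exchanges do not change $\Phi$, and a rotation changes it by at most $1$.

For each $t\equiv j\pmod2$ with $|j|\le t\le h-1$, consider the arc
$$J_t:=\{(j-t)/2,\dots,(j+t)/2\}.$$
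It contains $0$ and is invariant under $x\mapsto j-x$. Its complement has at least two cells and is reversed by this map, so the pointer must leave $J_t$. On the first occasion, it carries outwards a letter that started in $J_t$. The target of this letter is in $J_t$, and $t+1\le h$, so this rotation increases $\Phi$. It ends in $J_{t+2}$, so different values of $t$ give different rotations. There are $\lceil (h-|j|)/2\rceil$ values of $t$. Hence the number of rotations is at least
$$\sum_{x\in\bbz_m}\langle j-2x\rangle+|j|+2\left\lceil\frac{h-|j|}2\right\rceil=\sum_{x\in\bbz_m}\langle j-2x\rangle+h+\chi(h-j\mbox{ is odd}).$$

If $m=2h$, the sum over $x$ equals $2\lceil h^2/2\rceil$ when $h-j$ is even and $2\lfloor h^2/2\rfloor$ otherwise. So the sequence has length at least $Q+h^2+h=C$. If $m=2h+1$, the sum over $x$ equals $Q$. So the length is at least $2Q+h=C-1$, and by Claim~\ref{claim:parity} it is at least $C$.
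\end{proof}

\section{The directed diameter}

In this section $n\ge5$, and $\delta_0,\dots,\delta_{m-1}$ is the orbit of plans with values in $\{0,\dots,m-1\}$. Write
$$B:=\binom m2,\qquad\varepsilon:=\chi(n\mbox{ is even}),\qquad D_j:=D(\delta_j).$$
For a set $H$ of letters, $\one_H$ denotes its indicator function.

\subsection{Admissible plans}

By~\eqref{eq:residue}, the numbers $D_j$ represent every residue modulo $m$ once. With indices modulo $m$, they satisfy
\begin{equation}\label{eq:orbit}
\sum_jD_j=nB,\qquad D_{j+1}=D_j+n-m\cdot\#\{a:\ \delta_j(a)=m-1\}.
\end{equation}

\begin{claim}\label{claim:admissible}
Let $\delta\ge0$ be a plan that is not admissible, with end $j\in\{0,\dots,m-1\}$. Then $\delta$ vanishes on at least two letters, and $j=\max\{s(1),s(2)\}$. In particular, at most one plan in the orbit is not admissible.
\end{claim}

\begin{proof}
All tracks run clockwise, so $A_0=\{0,\dots,y\}$ for some $y<m-1$. By Claim~\ref{claim:closed}, $j\le y$, and the letters that start in $A_0$ are those with targets in $A_0$. Subtracting their starting cells from their targets, we find that the lengths of their tracks add up to $j$. These tracks cover all $y$ edges of $A_0$, so $y=j$.

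Thus $j+2$ nonnegative values of $\delta$ have sum $j$, and at least two of them vanish. The letters $1$ and $2$ start in $A_0$. A letter that starts in the last cell $j$ of $A_0$ must have target $j$, so it is $1$ or $2$.
\end{proof}

\subsection{Bounded affine permutations}

\begin{proposition}\label{prop:bounded}
Let $f$ be an affine permutation and $r$ an integer such that $-r\le f(i)-i<n-r$ for all $i$. Then $\ell(f)\le r(m-r)$.
\end{proposition}

\begin{proof}
Put $F(i):=f(i)+r$. We prove a more general statement: if $i\le F(i)\le i+n$ for all $i$, and $c$ indices in $\{1,\dots,n\}$ satisfy $F(i)=i+n$, then $\ell(f)\le r(m-r)+c$. For fixed $r$ there are finitely many such $f$, so we may use downward induction on $\ell(f)$.

Call $i$ {\em free} if $i<F(i)<i+n$. If no index is free, then $c=r$ and $\ell(f)=r(n-r)$, as required.

Otherwise, $F$ permutes the free indices. Since $F(i+n)>F(i)$, there are consecutive free indices $i<i'$ with $F(i)<F(i')$. The index $F(i)$ is free and larger than $i$, and the index $F(i')$ is free and smaller than $i'+n$. Hence
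$$i<i'\le F(i)<F(i')\le i+n,$$
and in particular $i\not\equiv i'\pmod n$. Switch the values at $i$ and $i'$ as in (A2). The bounds on $F$ still hold, the length increases by at least one, and $c$ increases by at most one. The induction hypothesis gives the result.
\end{proof}

\begin{claim}\label{claim:window}
Let $f=f_{\delta_j}$ and $r=\lfloor D_j/m\rfloor+1$. Then $-r\le f(i)-i\le n-r$ for $1\le i\le n$. Equality on the right implies that $\delta_j(\pi(i))=m-1$.
\end{claim}

\begin{proof}
Apply the first part of Claim~\ref{claim:f}, with $k=r-1$ and $a=\pi(i)$. The floor term lies in $\{-1,0,1\}$. If $a=1$, it is not $-1$, since $s(1)+\delta_j(1)$ is nonnegative and congruent to $j$. If $i=1$, it is not $1$, since $s(a)=0$. So $f(i)-i$ differs from $\delta_j(a)-k$ by at most one.
\end{proof}

\begin{proposition}\label{prop:drop}
If $\delta_j$ is admissible and $D_j\le B+1$, then $d^+(\pi)\le D_j+Q+\varepsilon$.
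\end{proposition}

\begin{proof}
Let $f$ and $r$ be as in Claim~\ref{claim:window}. Since $m\ge4$, the bound on $D_j$ gives $r\le h+\varepsilon$. Let $H$ be the set of letters $\pi(i)$ with $f(i)-i=n-r$, let $c=|H|$, and consider the plan
$$\delta':=\delta_j+c-m\one_H.$$
If $c=0$, then $\delta'=\delta_j$. If $c\ge1$, then $\delta'\ge0$ and $\delta'$ vanishes on at most one letter. In both cases $\delta'$ is admissible, by Claim~\ref{claim:admissible}.

We have $D(\delta')=D_j+c$, and Claim~\ref{claim:f} gives $f_{\delta'}(i)=f(i)+c-n\one_H(\pi(i))$. So $f_{\delta'}$ satisfies the hypothesis of Proposition~\ref{prop:bounded} with $r-c$ in place of $r$. Therefore
$$d^+(\pi)\le D_j+c+(r-c)(m-r+c).$$
If $m=2h$, then $r-c\le h-c$, so the last product is at most $Q-c^2$. If $m=2h+1$, then $r-c\le h+1-c$, so it is at most $Q-c(c-1)$. It remains to note that $c-c^2\le0$ and $2c-c^2\le1$.
\end{proof}

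\subsection{The diameter}

\begin{theorem}\label{thm:directed}
For every $n\ge5$,
$$\max_{\pi\in\S_n}d^+(\pi)=B+Q+1+\varepsilon=\begin{cases}(3n^2-8n+9)/4&\mbox{if $n$ is odd,}\\ (3n^2-8n+12)/4&\mbox{if $n$ is even.}\end{cases}$$
The maximum is attained by
\begin{align*}
&[2,1,n-1,n-2,\dots,h+2,n,h+1,h,\dots,3]&&\mbox{if $n$ is odd,}\\
&[2,n,1,n-1,n-2,\dots,3]&&\mbox{if $n$ is even.}
\end{align*}
\end{theorem}

\begin{proof}
We first prove the upper bound. By Proposition~\ref{prop:drop}, we may assume that $D_j\ge B+2$ whenever $\delta_j$ is admissible. Any $m$ distinct integers that are at least $B+2$ have sum at least
$$(B+2)+\dots+(B+m+1)=nB+2m.$$
By~\eqref{eq:orbit}, some $\delta_j$ is therefore not admissible, and by Claim~\ref{claim:admissible} it is unique. For this index,
$$D_j\ge D_{j+1}-n\ge B+1-m.$$
Replace $D_j$ by $D_j+2m$ in the list $D_0,\dots,D_{m-1}$. We obtain $m$ distinct integers, all at least $B+2$, whose sum is $nB+2m$. They must be $B+2,\dots,B+m+1$. Hence $D_j=B+1-m$, and~\eqref{eq:orbit} shows that $\delta_j$ does not take the value $m-1$.

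By Claim~\ref{claim:window}, Proposition~\ref{prop:bounded} applies to $f_{\delta_j}$ with $r=\lfloor (B+1)/m\rfloor=h-1+\varepsilon$. It gives $\ell(\delta_j)\le Q-1+\varepsilon$. The plan $\delta_j+1$ has the same affine permutation, it is admissible by Claim~\ref{claim:admissible}, and $D(\delta_j+1)=B+2$. So $d^+(\pi)\le B+Q+1+\varepsilon$.

\medskip

For the lower bound, let $\pi$ be the permutation in the statement, and take a sorting sequence without $R$. It follows an admissible plan $\delta$, with some end $j$, and it has $D:=D(\delta)$ rotations. Each value of $\delta-\delta_j$ is a nonnegative multiple of $m$. We distinguish two cases according to the parity of $n$.

\medskip

Let $n$ be odd, so that $m=2h$ and $Q=h^2$. The values of $\delta_0$ are as follows.
\begin{itemize}
\item The letters $1$ and $2$ have the value $0$.
\item The letters in cells $1,\dots,h-1$ have the values $m-3,m-5,\dots,1$.
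\item The letter $n$, in cell $h$, has the value $h-1$.
\item The letters in cells $h+1,\dots,m-1$ have the values $m-2,m-4,\dots,2$.
\end{itemize}
Consequently $D_0=B-h$, and $D_j=B+1+((j+h-1)\bmod m)$ for $1\le j<m$. The plan $\delta_0$ is not admissible, because $\{0\}$ is closed. So $D\ge B+h$ if $j=0$, and $D\ge B+1$ in any case.

All triples that avoid the letter $n$ are discordant. By Claim~\ref{claim:triples}, at least $h^2-h$ exchanges do not involve $n$. We must show that the sequence has length at least $B+1+h^2$. This is clear if $D>B+h$.

If $D=B+h$, note that $\inv(\pi)=\inv(\omega)-(h-1)$ is odd, while $h^2-h$ is even. By Claim~\ref{claim:parity} there are at least $h^2-h+1$ exchanges, as needed.

Otherwise $D=B+1+t$ with $0\le t\le h-2$, that is, $D=(h-1)m+(h+1+t)$. Then $j=h+1+t$ and $D=D_j$, so $\delta=\delta_j$ and $\delta(n)=t$. The letter $n$ starts at position $h+2$, and Claim~\ref{claim:f} gives
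$$f_\delta(h+2)-(h+2)=t-(h-1)-1=t-h.$$
An exchange moves a letter by one position, so at least $h-t$ exchanges involve $n$. The length is at least $(B+1+t)+(h^2-h)+(h-t)=B+1+h^2$.

\medskip

Let $n$ be even, so that $m=2h+1\ge5$. Now $\delta_0(2)=0$ and $\delta_0(n)=\delta_0(1)=m-1$, and the letter in cell $x\ge2$ has the value $(-2x)\bmod m$. So $\delta_0$ takes the value $m-1$ three times, omits $m-2$, and takes every other value once. Consequently
$$D_0=B+m,\qquad D_1=B+1-m,\qquad D_j=B+j\quad(2\le j<m).$$
We have $\delta_1(2)=1$ and $\delta_1(n)=\delta_1(1)=0$, so $\{0,1\}$ is closed for $\delta_1$. The letter in cell $2$ has the value $m-3\ne0$, so $\delta_1$ is not admissible. It follows that $D\ge B+1$, with equality only if
\begin{equation}\label{eq:three}
\delta=\delta_1+m\one_{\{a\}}\qquad\mbox{for some }a\in\{2,n,1\}.
\end{equation}

Every triple that does not contain both $1$ and $n$ is discordant. Hence the pairs other than $\{1,n\}$ that are never exchanged form a triangle-free graph. By Mantel's theorem, at least $Q-1$ different pairs are exchanged, and at least $Q$ if $\{1,n\}$ is one of them. So the sequence has length at least $B+Q$.

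Suppose that equality holds. Then~\eqref{eq:three} holds, the letters $1$ and $n$ are never exchanged, and no pair is exchanged twice. Proposition~\ref{prop:exchanges} gives $x_{n,1}=0$ and $|x_{2,n}|\le1$. However, $z_{n,1}=0$ and $z_{2,n}=m-1$. By~\eqref{eq:x}, we get $x_{n,1}=\pm1$ if $a\in\{1,n\}$, and $x_{2,n}=-2$ if $a=2$. This contradiction shows that the length exceeds $B+Q$.

Finally, $\inv(\pi)=\inv(\omega)+1\equiv h\equiv B+Q\pmod2$. By Claim~\ref{claim:parity}, the length is at least $B+Q+2$.
\end{proof}

\section{Final remarks and open problems}

The formula of Theorem~\ref{thm:directed} gives $11,18,25,35,45,58,71,87,103$ for $5\le n\le13$, in agreement with the computed values in~\cite[A039745]{OEIS}. For $n=4$ the directed diameter is $6$, one less than the formula. In that case the plan $\delta_1$ in the last part of the proof is admissible.

Both upper bounds are constructive. In the directed case, the method also finds the distance of each individual permutation.

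\begin{corollary}\label{cor:algorithm}
Given $\pi\in\S_n$, a shortest sorting sequence without $R$ can be computed in time polynomial in $n$.
\end{corollary}

\begin{proof}
Use the orbit with values in $\{0,\dots,m-1\}$. Subtracting $m$ from $\delta(a)$ lowers $D(\delta)$ by $m$ and changes each of the $m$ numbers $x_{ab}$ by one. So it does not increase $D(\delta)+\ell(\delta)$.

Let $\delta$ be an optimal admissible plan, with end $j$. If $\delta_j$ is admissible, then it is optimal as well. Otherwise $\delta(a)\ge\delta_j(a)+m$ for some letter $a$ that starts in the arc $A_0$ of $\delta_j$, and then $\delta_j+m\one_{\{a\}}$ is admissible and optimal. By Claim~\ref{claim:admissible}, fewer than $2n$ plans have to be compared. The constructions in Propositions~\ref{prop:exchanges} and~\ref{prop:cost} turn the best of them into a sorting sequence in polynomial time.
\end{proof}

\bigskip

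Chervov et al.~\cite{RL} also expect $\omega$ to be the only permutation at distance $\binom n2$ in the undirected graph. We have not proved this. The term involving $T$ in~\eqref{eq:Sigma} is a natural starting point.

\begin{problem}
Determine all permutations that attain the maxima in Theorems~\ref{thm:undirected} and~\ref{thm:directed}.
\end{problem}

The rotation used for $B$-arc permutations in~\cite{ER} is the Coxeter element $[-n,1,2,\dots,n-1]$ of the hyperoctahedral group. Together with the transposition $(1,2)$, it generates that group.

\begin{problem}
Find the directed and undirected diameters of the hyperoctahedral group with respect to these two generators.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AAR} R. M. Adin, N. Alon and Y. Roichman, {\em Circular sorting}, arXiv:2502.14398.

\bibitem{An} G. V. Antiufeev, {\em A lower bound for the diameter of Cayley graph of the symmetric group $S_n$ generated by $(12)$, $(12\dots n)$, $(1n\dots2)$}, arXiv:2601.08715.

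\bibitem{AK} M. J. Atallah and S. R. Kosaraju, {\em Efficient solutions to some transportation problems with applications to minimizing robot arm travel}, SIAM J. Comput. 17 (1988), 849--869.

\bibitem{BB} A. Bj\"orner and F. Brenti, {\em Combinatorics of Coxeter Groups}, Springer, 2005.

\bibitem{RL} A. Chervov et al., {\em CayleyPy RL: Pathfinding and reinforcement learning on Cayley graphs}, Adv. Theor. Math. Phys. 30 (2026); arXiv:2502.18663.

\bibitem{Growth} A. Chervov et al., {\em CayleyPy Growth: Efficient growth computations and hundreds of new conjectures on Cayley graphs}, arXiv:2509.19162.

\bibitem{DL} M. M. Deza and M. Laurent, {\em Geometry of Cuts and Metrics}, Springer, 1997.

\bibitem{ER} S. Elizalde and Y. Roichman, {\em Signed arc permutations}, J. Comb. 6 (2015).

\bibitem{Gl} V. M. Glushkov, {\em On the completeness of systems of operations in electronic computers} (in Russian), Kibernetika (1968).

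\bibitem{Je} M. R. Jerrum, {\em The complexity of finding minimum-length generator sequences}, Theoret. Comput. Sci. 36 (1985), 265--289.

\bibitem{Kn} D. E. Knuth, {\em The Art of Computer Programming, Vol.~3: Sorting and Searching}, 2nd ed., Addison-Wesley, 1998.

\bibitem{KLS} A. Knutson, T. Lam and D. E. Speyer, {\em Positroid varieties: juggling and geometry}, Compos. Math. 149 (2013), 1710--1752.

\bibitem{OEIS} OEIS Foundation, {\em The On-Line Encyclopedia of Integer Sequences}, entries A039745 and A186783.

\bibitem{Z98} A. Yu. Zubov, {\em On the diameter of the group $S_N$ with respect to a system of generators consisting of a complete cycle and a transposition} (in Russian), Tr. Diskr. Mat. 2 (1998), 112--150.

\bibitem{Z16} A. Yu. Zubov, {\em Circular inversions of permutations and their use in sorting problems} (in Russian), Prikl. Diskretn. Mat. (2016).

\end{thebibliography}

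\end{document}
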